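\documentclass[12pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathcal F}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\lft}{\mathrm{left}}
\newcommand{\rgt}{\mathrm{right}}

\title{A Dini test for the almost-sure quadratic variation\\
of continuous semimartingales}
\author{Claude}
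\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of L\'evy, the quadratic sums of Brownian motion converge almost
surely along every fixed refining sequence of partitions with vanishing mesh.
Monroe showed that this fails for some continuous martingales. We determine
exactly how much continuity of the bracket restores it. L\'evy's theorem holds
for all continuous semimartingales whose bracket has modulus of continuity
$\omega$ if and only if $\int_0^1\omega(\delta)\,d\delta/\delta<\infty$. We
assume no absolute continuity, no independence, and no rate for the mesh. Under
this Dini condition the Riemann sums of the iterated integrals converge as well,
and so does the Euler scheme, on one event for all smooth coefficients. When the
condition fails, we construct an It\^o integral with unbounded quadratic sums.
We also find the exact conditions for the two standard sequences. They are
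$\omega(\delta)\log(1/\delta)\to0$ for the uniform grids and
$\omega(\delta)\log\log(1/\delta)\to0$ for the dyadic grids.
\end{abstract}

\section{Introduction}

Let $B$ be standard Brownian motion, and let
$\pi_1\subseteq\pi_2\subseteq\cdots$ be deterministic partitions of $[0,1]$
whose mesh tends to zero. L\'evy~\cite{Levy} showed that
\begin{equation}\label{eq:levy}
  \sum_{[s,t]\in\pi_n}(B_t-B_s)^2\longrightarrow1
  \qquad\text{almost surely},
\end{equation}
however slowly the mesh decreases. If the partitions are not nested, a rate is
needed. Dudley~\cite{Dudley} proved that $\mesh(\pi_n)=o(1/\log n)$ suffices,
and Fern\'andez de la Vega~\cite{Vega} proved that $O(1/\log n)$ does not.

For a general continuous semimartingale, the same sums converge to the bracket
in probability. They therefore converge almost surely along a subsequence, but
the subsequence depends on the law of the process. This matters for the pathwise
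It\^o calculus of F\"ollmer~\cite{Follmer}, in which the partitions are
prescribed first and the calculus applies to those paths whose quadratic sums
converge. One would like to know for which semimartingales the choice of a
refining sequence is immaterial, as it is for Brownian motion. Quadratic sums of
It\^o integrals were already studied by Wong and Zakai~\cite{WZ}.
Monroe~\cite{Monroe} then showed that some restriction is necessary: he
constructed a continuous martingale and a refining sequence along which the
quadratic sums are unbounded.

The dependence on the partitions has since been examined from several sides.
Davis, Ob{\l}\'oj, and Siorpaes~\cite{DOS} showed that partitions selected with
knowledge of a Brownian path can produce an arbitrary limit. Cont and
Das~\cite{ContDas}, Das, Kwossek, and Pr\"omel~\cite{DKP}, and
Cont~\cite{Cont} formulate roughness properties of a path under which its
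variation is the same along different sequences. Allan, Kwossek, Liu, and
Pr\"omel~\cite{AKLP} prove pathwise convergence of the Euler scheme. They use
rates for the mesh in the case of Brownian motion and It\^o processes, and
adapted partitions in the case of general semimartingales.

Our starting point is the recent paper of Das and Schied~\cite{DS}. They prove
L\'evy's theorem, with no rate, for Faber--Schauder series with independent
random signs, and they show that Dudley's condition is again sharp. Their proof
for refining sequences bounds the fourth moment of the difference of two
quadratic sums by the square of a deterministic additive quantity. Such a bound
is not available for a martingale whose bracket is random and may be singular.
The martingale can observe its own past and then concentrate its variance in
whichever short intervals it chooses.

We show that the boundary between the theorem of L\'evy and the example of
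Monroe is Dini's condition. If the bracket of a continuous semimartingale has a
modulus of continuity $\omega$ with
$\int_0^1\omega(\delta)\,d\delta/\delta<\infty$, then the analogue of
\eqref{eq:levy} holds along every fixed refining sequence. The conclusion extends
to L\'evy areas and to stochastic differential equations. For every other
modulus there is an It\^o integral for which it fails. We also determine the
admissible moduli for the uniform and for the dyadic grids. The three answers are
different. We know of no earlier result that identifies any of them.

The convergence proof approximates the partitions at a sequence of resolutions
$\delta_i$, chosen so that a cell of length $\delta_i$ carries bracket at most
$2^{-i}$. A refining sequence takes at most $1/\delta_i$ different forms at this
resolution, and Dini's condition says that
$\sum_i2^{-i}\log(1/\delta_i)<\infty$. Ordinary chaining would require the square
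roots of these terms to be summable. The main obstacle to removing this loss is
that the left end of a partition interval might be unusually large at many
resolutions at once. We overcome it by using nestedness a second time. If a left
end is large at a fine resolution, then the index $n$ belongs to one of very few
groups, and these groups can be recognized before the coarser part of the left
end begins.

The counterexamples are quantitative versions of Monroe's phenomenon. They use
the device of inserting or omitting midpoints, for which see \cite{Vega,DS}. We
make this device compatible with nestedness by halving a set of thresholds
adaptively, as in the mistake bounds of Littlestone~\cite{Littlestone}. The
unbounded gain comes from the iterated-logarithm effect behind Taylor's exact
variation~\cite{Taylor}.

We state the results in Section~\ref{sec:main} and prove them in
Section~\ref{sec:proofs}.

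\section{Main results}\label{sec:main}

After fixing the notation, we state the Dini test and its consequence for
differential equations. We then treat the uniform and dyadic grids.

\subsection{The setting and notions of convergence}

Let $X$ be an $\R^d$-valued continuous semimartingale on $[0,1]$, defined on a
filtered probability space that satisfies the usual conditions. We write
$\langle X\rangle$ for its matrix-valued bracket and $A$ for the trace of
$\langle X\rangle$. For an interval $I=[s,t]$, we set
\[
  |I|:=t-s,\quad \Delta_IX:=X_t-X_s,\quad A(I):=A_t-A_s,\quad
  \X(I):=\int_s^t(X_r-X_s)\otimes dX_r .
\]
We call $A(I)$ the \emph{mass} of $I$. All these quantities are zero for
$I=\varnothing$. Vectors and matrices carry their Euclidean norms.

A partition $\tau$ is a finite subset of $[0,1]$ containing $0$ and $1$. The
notation $I\in\tau$ refers to the closed intervals between consecutive points.
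The quadratic sum along $\tau$ is
\[
  [X]_\tau(t):=\sum_{I\in\tau}
     \Delta_{I\cap[0,t]}X\otimes\Delta_{I\cap[0,t]}X,
\]
and the error of the left-point Riemann sum is
\[
  \mathcal E_\tau(t)
  :=\int_0^tX\otimes dX-\sum_{I\in\tau}X_{\min I}\otimes\Delta_{I\cap[0,t]}X
  =\sum_{I\in\tau}\X(I\cap[0,t]).
\]
Integration by parts gives
\begin{equation}\label{eq:parts}
  [X]_\tau(t)-\langle X\rangle_t
  =\mathcal E_\tau(t)+\mathcal E_\tau(t)^{\mathsf T}.
\end{equation}
The antisymmetric part of $\mathcal E_\tau$ is the error in the L\'evy area.

All partition sequences $\pi=(\pi_n)$ in this paper are deterministic and have
vanishing mesh. A sequence is \emph{refining} if $\pi_n\subseteq\pi_{n+1}$ for
all $n$.

\begin{definition}[Consistent sequences]
The sequence $\pi$ is \emph{consistent for $X$} if, almost surely,
\[
  \lim_{n\to\infty}\sup_{t\in[0,1]}|\mathcal E_{\pi_n}(t)|=0
  \qquad\text{and}\qquad
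  \sup_n\sum_{I\in\pi_n}|\X(I)|<\infty .
\]
\end{definition}

By \eqref{eq:parts}, consistency implies that $[X]_{\pi_n}\to\langle X\rangle$
uniformly, almost surely.

\begin{definition}[Modulus of the bracket]
A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on
$[0,\infty)$ that vanishes at zero and nowhere else. The class
$\mathcal S(\omega)$ consists of all continuous semimartingales, in any dimension
and on any filtered probability space, for which
\[
  \sup_{I\subseteq[0,1],\ |I|>0}\frac{A(I)}{\omega(|I|)}<\infty
  \qquad\text{almost surely}.
\]
\end{definition}

Only the behavior of $\omega$ near zero matters. The supremum may be random and
need not have any moments.

\subsection{Refining partitions}

\begin{theorem}[Dini test]\label{thm:dini}
Let $\omega$ be a modulus.
\begin{enumerate}[{\rm (a)}]
\item Suppose that
\begin{equation}\label{eq:dini}
  \int_0^1\frac{\omega(\delta)}{\delta}\,d\delta<\infty .
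\end{equation}
Then every refining sequence $\pi$ is consistent for every
$X\in\mathcal S(\omega)$. In particular,
\[
  \sup_{t\in[0,1]}\bigl|[X]_{\pi_n}(t)-\langle X\rangle_t\bigr|
  \longrightarrow0\qquad\text{almost surely}.
\]
\item Suppose that \eqref{eq:dini} fails. Then there are a refining sequence
$\pi$ and a real-valued It\^o integral $M=\int\sigma\,dB$ such that
$\int_I\sigma_t^2\,dt\le\omega(|I|)$ for all intervals $I$, and
\[
  \limsup_{n\to\infty}\,[M]_{\pi_n}(1)=\infty\qquad\text{almost surely}.
\]
\end{enumerate}
\end{theorem}

Part~(a) covers every continuous semimartingale with a H\"older continuous
bracket. The bracket may be singular, as when it is a local time, and it may
depend on the path in an arbitrary adapted way. For
$\omega(\delta)=(\log(1/\delta))^{-\gamma}$, the theorem says that L\'evy's
theorem holds throughout $\mathcal S(\omega)$ precisely when $\gamma>1$.

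\begin{remark}
As in L\'evy's theorem, the null set depends on $\pi$. Condition
\eqref{eq:dini} is necessary for the class $\mathcal S(\omega)$, but not for an
individual process. Indeed, a deterministic time change preserves refining
sequences. Part~(a) therefore remains true if $|I|$ is replaced by $\mu(I)$,
where $\mu$ is any deterministic finite measure with full support and no atoms.
This includes all deterministic continuous brackets. We do not treat processes
with jumps.
\end{remark}

Consistency controls more than the quadratic variation. For $y\in\R^e$ and a
matrix-valued coefficient $F$, the Euler scheme $Y^n$ along $\pi_n$ is the
right-continuous step function defined by
\[
  Y^n_0=y,\qquad Y^n_t=Y^n_s+F(Y^n_s)(X_t-X_s)\quad\text{for }[s,t]\in\pi_n .
\]

\begin{corollary}[Euler scheme]\label{cor:euler}
Suppose that $\pi$ is consistent for $X$, as is the case in
Theorem~\ref{thm:dini}(a). There is an event of probability one on which, for
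all $e$, all $y\in\R^e$, and all $F\in C_b^3(\R^e;\R^{e\times d})$, the Euler
scheme converges uniformly to the solution of the rough differential equation
driven by $(X,\X)$. For each fixed $y$ and $F$, this limit is almost surely the
It\^o solution of $dY=F(Y)\,dX$, $Y_0=y$.
\end{corollary}

\subsection{Uniform and dyadic grids}

A particular sequence may tolerate a rougher bracket than
Theorem~\ref{thm:dini} allows. We consider
\[
  \mathbb U_n:=\{j/n:0\le j\le n\},\qquad
  \mathbb T_n:=\{j2^{-n}:0\le j\le2^n\}.
\]
Part~(a) below is Dudley's argument in the present setting. The new assertion
is that it is sharp for each of these two sequences.

\begin{theorem}\label{thm:grids}
Let $\omega$ be a modulus.
\begin{enumerate}[{\rm (a)}]
\item If $\omega(\mesh(\pi_n))\log n\to0$, then $\pi$, which need not be
refining, is consistent for every $X\in\mathcal S(\omega)$.
\item The sequence $(\mathbb U_n)$ is consistent for every
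$X\in\mathcal S(\omega)$ if and only if $\omega(\delta)\log(1/\delta)\to0$ as
$\delta\downarrow0$.
\item The sequence $(\mathbb T_n)$ is consistent for every
$X\in\mathcal S(\omega)$ if and only if $\omega(\delta)\log\log(1/\delta)\to0$
as $\delta\downarrow0$.
\end{enumerate}
If the condition in {\rm(b)} or {\rm(c)} fails, there is a real-valued
martingale $M\in\mathcal S(\omega)$ with $\langle M\rangle_1=1$ whose terminal
quadratic sums along the sequence in question have upper limit at least
$1+1/\pi$ almost surely.
\end{theorem}

The condition in (b) is the Dini--Lipschitz condition from the theory of Fourier
series, and it is strictly weaker than \eqref{eq:dini}. For example, let
$\omega(\delta)=(\log(1/\delta)\log\log(1/\delta))^{-1}$ near zero. Then the
uniform grids are consistent throughout $\mathcal S(\omega)$, while some refining
sequence is not.

\section{Proofs}\label{sec:proofs}

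\subsection{Probabilistic and regularity estimates}

We begin with two reductions for the convergence statements. Write
$X=X_0+M+V$, where $M$ is a continuous local martingale and $V$ is continuous and
of finite variation. Let $\M(I)$ be the iterated integral of $M$. Integration by
parts shows that
\[
  |\X(I)-\M(I)|\le\bigl(\osc(X;I)+2\osc(M;I)\bigr)\int_I|dV| .
\]
The sum of these bounds over $I\in\pi_n$ tends to zero, so it suffices to treat
$X=M$. Next, stop $M$ when $\sup_{I\subseteq[0,t]}A(I)/\omega(|I|)$ first exceeds
a large constant, and then multiply $M$ by a small constant. We may thus assume
that
\begin{equation}\label{eq:standing}
  A_1\le1\qquad\text{and}\qquad A(I)\le\omega(|I|)\quad\text{for all }I.
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on $d$.

We measure the size of $M$ on an interval by
\[
  \rho(I):=\sup_{J\subseteq I}\max\bigl\{|\Delta_JM|^2,\ 2|\M(J)|\bigr\}.
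\]
For adjacent intervals, Chen's relation reads
$\M(J\cup J')=\M(J)+\M(J')+\Delta_JM\otimes\Delta_{J'}M$. It shows that
$\sqrt\rho$ is subadditive over adjacent intervals. It also shows that, if $I$
is the union of three consecutive intervals $L,J,L'$, some possibly empty, then
\begin{equation}\label{eq:chen}
  |\M(I)-\M(J)|\le2\sqrt{\rho(I)}\,
     \bigl(\sqrt{\rho(L)}+\sqrt{\rho(L')}\bigr).
\end{equation}

For $a>0$ and $x\ge0$, put $h_a(x):=\min\{x^2/a,\,x\}$. Then $h_a(x)=x$ for
$x\ge a$, and
\begin{equation}\label{eq:huber}
  x\le a+h_a(x),\qquad x\beta\le a\,h_a(x)+\beta^2\quad(0\le\beta\le a).
\end{equation}

\begin{lemma}[Exponential bounds]\label{lem:exp}
Let $S_1\le T_1\le\cdots\le S_m\le T_m$ be stopping times with values in
$[0,1]$. Put $G_j=[S_j,T_j]$, and suppose that $A(G_j)\le a$ for all $j$. For
$u>0$, each of the following inequalities holds with conditional probability at
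least $1-e^{-u}$, given $\F_{S_1}$:
\begin{align}
  \sum_j\rho(G_j)&\le C\Bigl(\sum_jA(G_j)+au\Bigr),\label{eq:exp1}\\
  \sum_jh_a(\rho(G_j))&\le C\Bigl(\frac1a\sum_jA(G_j)^2+au\Bigr).\label{eq:exp2}
\end{align}
\end{lemma}

\begin{proof}
We use the Burkholder--Davis--Gundy inequality with the optimal growth of its
constant \cite[Proposition~4.2]{BY}. For a real continuous local martingale $N$
starting at zero and $q\ge1$, it states that
$\|\sup|N|\|_q\le C\sqrt q\,\|\langle N\rangle_\infty^{1/2}\|_q$.

Consider one interval $G=[S,T]$, and let $\E_S$ denote conditional expectation
given $\F_S$. Put $H:=\sup_{t\in G}|M_t-M_S|$. For every integer $q\ge1$, we have
$\E_SH^{2q}\le(Cq)^q\,\E_SA(G)^q$. The same inequality and Cauchy--Schwarz give
\[
  \E_S\sup_{t\in G}|\M([S,t])|^q
  \le(C\sqrt q)^q\,\E_S\bigl[H^qA(G)^{q/2}\bigr]\le(Cq)^q\,\E_SA(G)^q .
\]
By Chen's relation, it follows that $\E_S\rho(G)^q\le(Cq)^q\,\E_SA(G)^q$.

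Let $(\xi,y)$ be either of the pairs
\[
  \bigl(\rho(G)/a,\ A(G)/a\bigr),\qquad
  \bigl(h_a(\rho(G))/a,\ A(G)^2/a^2\bigr).
\]
In both cases $0\le y\le1$ and $\E_S\xi^q\le(Cq)^q\,\E_Sy$ for all $q\ge1$. For
the second pair, use $h_a(x)\le x^2/a$ when $q=1$ and $h_a(x)\le x$ when
$q\ge2$. Summing the exponential series gives $\E_Se^{c\xi}-1\le\frac12\E_Sy$ for
a small $c$. Since
\[
  e^{c\xi-y}\le e^{c\xi}-1+e^{-y}\le e^{c\xi}-y/2,
\]
we obtain $\E_Se^{c\xi-y}\le1$. Multiply these factors over $j$ and apply
Markov's inequality.
\end{proof}

In Lemma~\ref{lem:exp}, an interval may be discarded by any rule that is known
at its left endpoint, since we may then replace $T_j$ by $S_j$. We also use the
exponential martingale inequality
\begin{equation}\label{eq:mart}
  \Pp\Bigl(\sup_{t\le1}|N_t|>\frac\lambda2\langle N\rangle_1+\frac u\lambda\Bigr)
  \le2e^{-u},\qquad\lambda,u>0,
\end{equation}
which holds for every real continuous local martingale $N$ with $N_0=0$.

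\begin{lemma}[H\"older estimate]\label{lem:holder}
There is an almost surely finite $\Gamma$ such that
$\rho(I)\le\Gamma A(I)^{9/10}$ for all intervals $I$.
\end{lemma}

\begin{proof}
Put $T_{k,j}:=\inf\{t:A_t\ge j2^{-k}\}\wedge1$. Every interval of mass at most
$2^{-k}$ lies in one of the intervals $W=[T_{k,j},T_{k,j+2}]$, $0\le j\le2^k$,
and $A(W)\le2^{1-k}$. Apply \eqref{eq:exp1} to each $W$ with $u=k$. By
Borel--Cantelli, almost surely $\rho(W)\le Ck2^{-k}$ for all $j$ and all large
$k$. The assertion follows.
\end{proof}

\subsection{Convergence along refining partitions}

In this subsection $\omega$ satisfies \eqref{eq:dini} and $\pi$ is refining. We
delete repeated partitions, so that $\pi_n\ne\pi_{n+1}$.

\subsubsection{Cores and annuli}

For $i\ge0$, let $\delta_i$ be the largest of the numbers $1,\frac12,\frac14,\ldots$
for which $\omega(2\delta_i)\le2^{-i}$. Then $\delta_i\downarrow0$, and
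$\log_2(1/\delta_i)$ is the number of integers $\ell\ge0$ with
$\omega(2^{1-\ell})>2^{-i}$. Hence
\[
  \sum_i2^{-i}\log_2(1/\delta_i)\le2\sum_{\ell\ge0}\omega(2^{1-\ell})<\infty .
\]
Thus $u_i:=\log(1/\delta_{i+1})+i+1$ satisfies
\begin{equation}\label{eq:u}
  \sum_i2^{-i}u_i<\infty .
\end{equation}
This is our only use of Dini's condition.

The \emph{$i$-cells} are the intervals $[k\delta_i,(k+1)\delta_i)$,
$0\le k\le1/\delta_i$. A cell is \emph{empty} for $n$ if it contains no point of
$\pi_n$. An \emph{$i$-class} is a maximal set of indices $n$ that have the same
empty $i$-cells. Since $\pi$ is refining, each class consists of consecutive
integers, and there are at most $1/\delta_i$ classes. Each $(i+1)$-class lies in
an $i$-class. A class that has an empty cell is finite, because the mesh
vanishes. For large $n$, let $i_n$ be the largest $i$ for which no $i$-cell is
empty. Then $i_n\to\infty$.

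Let $I\in\pi_n$, and let $b$ be the $i$-class of $n$. If $I$ contains no empty
$i$-cell, put $I_i:=\varnothing$. Otherwise the empty $i$-cells in $I$ are
consecutive, and they are also empty for the index $\max b$. They therefore lie
in a single interval of $\pi_{\max b}$. We denote this interval by $I_i$ and
call it the \emph{$i$-th core} of $I$.

\begin{lemma}[Properties of the cores]\label{lem:cores}
Let $I\in\pi_n$.
\begin{enumerate}[{\rm (i)}]
\item We have $I_i\subseteq I_{i+1}\subseteq I$. Moreover, $I_i=\varnothing$ for
$i\le i_n$, and $I_i=I$ for all large $i$.
\item If $I_i=\varnothing$, then $A(I)\le2^{-i}$. Otherwise the left endpoints of
$I$ and $I_i$ lie in the same $i$-cell, and so do their right endpoints.
\item The family of all nonempty $i$-th cores of the intervals of $\pi_n$
depends only on the $i$-class of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest element of the $i$-class of $n$ is at least $n$ and is
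nonincreasing in $i$. It equals $n$ as soon as a point of
$\pi_{n+1}\setminus\pi_n$ lies in an empty $i$-cell. This gives (i). An interval
that contains no empty $i$-cell has length at most $2\delta_i$. For any other
interval $I$, the two cells adjacent to its run of empty cells contain the
endpoints of $I$, and hence those of $I_i$. This gives (ii). The family in (iii)
consists of all intervals of $\pi_{\max b}$ that contain an empty $i$-cell.
\end{proof}

If $I_i\ne\varnothing$, let $E_i(I)$ and $F_i(I)$ be the closed parts of
$I_{i+1}$ to the left and to the right of $I_i$. If $I_i=\varnothing$, put
$E_i(I):=I_{i+1}$ and $F_i(I):=\varnothing$. We call these intervals
\emph{annuli}. By Lemma~\ref{lem:cores}(ii), each has mass at most $2^{-i}$.

Now fix an integer $R\ge4$. Let $G_i(I)$ be the initial segment of $I_{i+1}$
that ends when its mass reaches $R2^{-i}$, or all of $I_{i+1}$ if
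$A(I_{i+1})\le R2^{-i}$. The right endpoint of $G_i(I)$ is a stopping time. As
$I$ ranges over $\pi_n$, the nonempty intervals $E_i(I)$, $F_i(I)$, and $G_i(I)$
form three families that depend on $n$ only through its $(i+1)$-class. These
families are empty for $i<i_n$.

Intervals of mass zero have $\rho(I)=0$ and will be ignored. For the others, put
\[
  \kappa=\kappa(I):=\min\{i:A(I)>R2^{-i}\}.
\]
Then $I_\kappa\ne\varnothing$, so $\kappa>i_n$. Also,
\begin{equation}\label{eq:count}
  \sum_{I\in\pi_n}2^{-\kappa(I)}\le\frac1R .
\end{equation}
We split $I$ into its \emph{left end} $I^{\lft}:=[\min I,\min I_\kappa]$, its
core $I_\kappa$, and its \emph{right end} $I^{\rgt}:=[\max I_\kappa,\max I]$.

From now on, $\sum_I$ denotes the sum over $I\in\pi_n$, and we often omit the
argument $I$. The symbol $o(1)$ denotes a quantity that tends to zero almost
surely as $n\to\infty$ with $R$ fixed. The constants $C$ do not depend on $R$.

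\begin{lemma}[Estimates for the cores]\label{lem:main}
We have
\begin{align}
  \sum_I\sum_ih_{\sqrt R\,2^{-i}}(\rho(E_i))&\le CR^{-1/2}+o(1),\label{eq:annuli}\\
  \sum_I\rho(I_\kappa)&\le C+o(1),\label{eq:coresize}\\
  \max_{t\in\pi_n}\Bigl|\sum_{I\subseteq[0,t]}\M(I_\kappa)\Bigr|
     &\le CR^{-1/4}+o(1).\label{eq:coresum}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:exp2} with $u=u_i$ to the three families of each $(i+1)$-class.
Take $a=\sqrt R\,2^{-i}$ for the annuli and $a=R2^{-i}$ for the intervals $G_i$.
The total failure probability at level $i$ is at most
$3e^{-u_i}/\delta_{i+1}\le3e^{-i}$. Almost surely, therefore, all these
inequalities hold for all large $i$.

We sum them over $i\ge i_n$, using at each level the class of $n$. The terms
$au_i$ contribute $o(1)$ by \eqref{eq:u}. For the other terms, note that
\begin{equation}\label{eq:geom}
  \sum_i\frac{\min\{A(I),\mu2^{-i}\}^2}{\mu2^{-i}}\le4A(I),\qquad\mu>0,
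\end{equation}
as one sees by summing two geometric series. Taking $\mu=1$ gives
\eqref{eq:annuli} and the same bound for $F_i$. Taking $\mu=R$ gives
\begin{equation}\label{eq:G}
  \sum_I\sum_i\Bigl(h_{R2^{-i}}(\rho(G_i))+\frac{A(G_i)^2}{R2^{-i}}\Bigr)
  \le C+o(1).
\end{equation}
The first inequality in \eqref{eq:huber} and \eqref{eq:count} now yield
\begin{equation}\label{eq:late}
\begin{aligned}
  \sum_I\sum_{i\ge\kappa}\bigl(\rho(E_i)+\rho(F_i)\bigr)&\le CR^{-1/2}+o(1),\\
  \sum_I\sum_{i\ge\kappa-1}\rho(G_i)&\le C+o(1).
\end{aligned}
\end{equation}
For $i<\kappa$, we have $A(I)\le R2^{-i}$ and so $G_i=I_{i+1}$. In particular
$G_{\kappa-1}=I_\kappa$, which proves \eqref{eq:coresize}.

Set $Y_i(I):=\M(G_i)-\M(G_i\cap I_i)$. For $i<\kappa$, this equals
$\M(I_{i+1})-\M(I_i)$. It vanishes for $i<i_n$ and for all large $i$. Hence
\begin{equation}\label{eq:telescope}
  \M(I_\kappa)=\sum_iY_i(I)-\sum_{i\ge\kappa}Y_i(I).
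\end{equation}
By \eqref{eq:chen},
$|Y_i|\le2\sqrt{\rho(G_i)}\,(\sqrt{\rho(E_i)}+\sqrt{\rho(F_i)})$.
Cauchy--Schwarz and \eqref{eq:late} therefore give
\begin{equation}\label{eq:leftover}
  \sum_I\sum_{i\ge\kappa}|Y_i(I)|\le CR^{-1/4}+o(1).
\end{equation}

The first sum in \eqref{eq:telescope} does not involve $\kappa$, and it can be
treated by martingale methods. The process
\[
  D_i(t):=\sum_I\bigl(\M(G_i\cap[0,t])-\M(G_i\cap I_i\cap[0,t])\bigr)
\]
depends only on the $(i+1)$-class of $n$. For $t\in\pi_n$, it equals
$\sum_{I\subseteq[0,t]}Y_i(I)$. It is a stochastic integral with respect to $M$,
whose integrand vanishes outside the intervals $G_i$ and is bounded on each of
them by $\sqrt{\rho(G_i)}$. Each entry of $D_i$ thus has bracket at most
$\sum_I\rho(G_i)A(G_i)$. Apply \eqref{eq:mart} with $\lambda=2^i/R^2$ and
$u=u_i$. Almost surely, for all large $i$ and all classes,
\[
  \sup_t|D_i(t)|
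  \le C\Bigl(\frac{2^i}{R^2}\sum_I\rho(G_i)A(G_i)+R^22^{-i}u_i\Bigr).
\]
By the second inequality in \eqref{eq:huber}, together with \eqref{eq:G} and
\eqref{eq:u}, we get $\sum_{i\ge i_n}\sup_t|D_i(t)|\le C/R+o(1)$. In view of
\eqref{eq:telescope} and \eqref{eq:leftover}, this proves \eqref{eq:coresum}.
\end{proof}

\subsubsection{The ends of the intervals}

When a right end begins, we already know that it belongs to an interval of
large mass. This makes the right ends easy to control.

\begin{lemma}[Right ends]\label{lem:right}
We have $\sum_I\rho(I^{\rgt})\le C/R+o(1)$.
\end{lemma}

\begin{proof}
Fix an $i$-class. To each of its $i$-th cores $J$, attach the interval
$J^+:=[\max J,(\max J+\delta_i)\wedge1]$, and discard it unless
$A(J)>R2^{-i-1}$. This rule is known at time $\max J$. The intervals $J^+$ have
mass at most $2^{-i}$, and they do not overlap because $|J|\ge\delta_i$. By
\eqref{eq:exp1} and Borel--Cantelli, almost surely, for all large $i$ and all
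$n$, the retained intervals satisfy
\[
  \sum_J\rho(J^+)
  \le C2^{-i}\bigl(\#\{I\in\pi_n:A(I)>R2^{-i-1}\}+u_i\bigr).
\]
The sum of the right-hand sides over $i\ge i_n$ is at most $C/R+o(1)$. If
$\kappa(I)=i$, then $A(I_i)>(R-2)2^{-i}\ge R2^{-i-1}$, so the interval attached
to $I_i$ is retained. It contains $I^{\rgt}$ by Lemma~\ref{lem:cores}(ii).
\end{proof}

For a left end, the mass of the interval is not yet known. The following lemma
is the key step of the proof.

\begin{lemma}[Left ends]\label{lem:left}
We have $\sum_I\rho(I^{\lft})\le CR^{-1/2}+o(1)$.
\end{lemma}

\begin{proof}
The left end is the union of the annuli $E_i(I)$ with $i\ge\kappa$, and the
annuli with larger $i$ come earlier in time. By subadditivity,
\begin{equation}\label{eq:leftsum}
  \sqrt{\rho(I^{\lft})}\le\sum_{i\ge\kappa}\sqrt{\rho(E_i)} .
\end{equation}
Call $i\ge\kappa$ \emph{exceptional} for $I$ if
\[
  \rho(E_i)>\sqrt R\,2^{-i+(i-\kappa)/2}.
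\]
We split the sum in \eqref{eq:leftsum} into three parts: the indices that are not
exceptional, the largest exceptional index, and the remaining exceptional
indices. It suffices to bound, for each part, the sum over $I$ of its square.

The square of the first part is at most $C\sqrt R\,2^{-\kappa}$, and
\eqref{eq:count} gives the bound $CR^{-1/2}$. The second part has at most one
term, for which $\rho(E_i)=h_{\sqrt R\,2^{-i}}(\rho(E_i))$. It is therefore
covered by \eqref{eq:annuli}. We treat the third part in three steps.

\medskip\noindent
\emph{Step 1: few classes are activated.}
Fix $i$, and let $b$ be an $(i+1)$-class that has an empty cell. Define the
deterministic set
\[
  H_b:=\bigcup\bigl\{(\min I,\min I_{i+1}):
       I\in\pi_{\min b},\ I_{i+1}\ne\varnothing\bigr\}.
\]
Let $n\in b$ and $I\in\pi_n$ with $I_{i+1}\ne\varnothing$. Since $\pi_n$ refines
$\pi_{\min b}$ and has the same $(i+1)$-th cores,
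\begin{equation}\label{eq:inH}
  (\min I,\min I_{i+1})\subseteq H_b .
\end{equation}

The sets $H_b$ are pairwise disjoint. To see this, let $s\in H_b$, and let
$c(s)$ be the part of the $(i+1)$-cell of $s$ that lies strictly to the right of
$s$. By the definition of $H_b$ and Lemma~\ref{lem:cores}(ii), the set $c(s)$
contains no point of $\pi_{\min b}$, but it contains the point $\min I_{i+1}$ of
$\pi_{\max b}$. The first index $m$ for which $\pi_m$ meets $c(s)$ therefore lies
in $b$. Hence $s$ determines $b$.

We say that $b$ is \emph{activated} at the stopping time
\[
  T_{i,b}:=\inf\Bigl\{t\le1:\int_{H_b\cap[0,t]}dA\ge8^{-i}\Bigr\},
  \qquad\inf\varnothing:=\infty .
\]
Since the sets $H_b$ are disjoint and $A_1\le1$, at most $8^i$ classes are ever
activated. In particular,
\begin{equation}\label{eq:few}
  \sum_b\Pp(T_{i,b}<\infty)\le8^i .
\end{equation}

\medskip\noindent
\emph{Step 2: a stronger bound after activation.}
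For an integer $0\le r\le i/4$, put $a_{i,r}:=\sqrt R\,2^{-i+r/2}$. Apply
\eqref{eq:exp2} with $a=a_{i,r}$ and $u=4i$ to those annuli $E_i$ of the class
$b$ that begin at or after $T_{i,b}$, conditionally on $\F_{T_{i,b}\wedge1}$. The
inequality fails with probability at most $e^{-4i}\,\Pp(T_{i,b}<\infty)$. By
\eqref{eq:few}, these probabilities have a finite sum over $b$, $r$, and $i$.

Almost surely, therefore, the following holds for all large $i$, all
$r\le i/4$, and all $n$. If $b$ is the $(i+1)$-class of $n$, then
\[
  \Sigma_{i,r}:=\sum_{I:\ \min E_i\ge T_{i,b}}h_{a_{i,r}}(\rho(E_i))
  \le C\Bigl(\frac{2^{-r/2}}{\sqrt R}\,2^i\sum_IA(E_i)^2
       +\sqrt R\;i\,2^{-i+r/2}\Bigr).
\]
The last term now contains $i$ in place of $u_i$, and this leaves room for a
weight. Using \eqref{eq:geom} with $\mu=1$, we obtain
\begin{equation}\label{eq:cheap}
  \sum_{i\ge i_n}\ \sum_{0\le r\le i/4}2^{r/4}\,\Sigma_{i,r}
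  \le CR^{-1/2}+C\sqrt R\sum_{i\ge i_n}i\,2^{-13i/16}
  =CR^{-1/2}+o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: every term of the third part comes after activation.}
If $i$ is exceptional for $I$, Lemma~\ref{lem:holder} gives
\[
  2^{-i+(i-\kappa)/2}\le\Gamma A(E_i)^{9/10}\le\Gamma\,2^{-9i/10}.
\]
Recall that $i\ge\kappa>i_n$. Once $n$ is large enough in terms of $\Gamma$, it
follows that
\begin{equation}\label{eq:window}
  i-\kappa\le i/4\qquad\text{and}\qquad A(E_i)\ge4^{-i}.
\end{equation}
Suppose that $i<i'$ are both exceptional, and let $b$ be the $(i+1)$-class of
$n$. By \eqref{eq:window}, we have $i'\le4\kappa/3\le4i/3$, and so
$A(E_{i'})\ge8^{-i}$. The annulus $E_{i'}$ lies in $[\min I,\min I_{i+1}]$.
Hence \eqref{eq:inH} gives
\[
  T_{i,b}\le\min I_{i+1}=\min E_i .
\]
With $r=i-\kappa\le i/4$, the number $\rho(E_i)=h_{a_{i,r}}(\rho(E_i))$ is thus
one of the terms of $\Sigma_{i,r}$.

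By Cauchy--Schwarz, the square of the third part is at most
$C\sum_i2^{(i-\kappa)/4}\rho(E_i)$, where $i$ runs over the indices of that
part. Summing over $I$ and applying \eqref{eq:cheap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}(a)]
Subadditivity, \eqref{eq:coresize}, and Lemmas~\ref{lem:right}
and~\ref{lem:left} give $\sum_I\rho(I)\le C+o(1)$. This proves the second
requirement of consistency. By \eqref{eq:chen} and Cauchy--Schwarz, the same
bounds give
\[
  \sum_I|\M(I)-\M(I_\kappa)|\le CR^{-1/4}+o(1).
\]
For $t\notin\pi_n$, the one incomplete interval contributes at most
$\max_I\rho(I)$ to $\mathcal E_{\pi_n}(t)$, and this maximum tends to zero by
Lemma~\ref{lem:holder}. Together with \eqref{eq:coresum}, we obtain
\[
  \limsup_{n\to\infty}\sup_t|\mathcal E_{\pi_n}(t)|\le CR^{-1/4}
  \qquad\text{almost surely}.
\]
It remains to let $R\to\infty$ through the integers.
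\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
We use two standard facts about rough paths, for $2<p<3$ and $F\in C_b^3$.
First, $(X,\X)$ is almost surely a $p$-rough path, and the rough differential
equation that it drives has the It\^o solution as its solution
\cite[Chapters~14 and~17]{FV}. Second, the solution of a rough differential
equation is a locally Lipschitz function of the driving c\`adl\`ag $p$-rough
path, in the $p$-variation distance; see \cite{FZ} and
\cite[Section~2.1]{AKLP}.

As in \cite{AKLP}, the Euler scheme is the solution driven by the canonical lift
$(X^n,\X^n)$ of the step function $X^n_t:=X_{t'}$, where $t'$ is the last point
of $\pi_n$ in $[0,t]$. Explicitly,
\[
  \X^n([s,t])=\X([s',t'])-\sum_{I\in\pi_n,\ I\subseteq[s',t']}\X(I).
\]
On the event of consistency, $(X^n,\X^n)\to(X,\X)$ uniformly. The $p$-variation
of $X^n$ and the $p/2$-variation of $\X^n$ are bounded in $n$, because
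$\sum_I|\X(I)|$ is bounded. By interpolation, the rough paths converge in
$p'$-variation for $p<p'<3$. The event does not depend on $y$ or $F$, and the
corollary follows.
\end{proof}

\subsection{Divergence without Dini's condition}

We first describe a finite device by which a nested family of partitions
imitates a choice made with knowledge of the future. We then realize it by an
It\^o integral.

\subsubsection{Selectors}

A \emph{selector} with $s$ slots and $N$ levels acts on real inputs
$x=(x_1,\ldots,x_K)$. It consists of the following data.
\begin{enumerate}[{\rm (i)}]
\item Partitions $P_1\subseteq\cdots\subseteq P_N$ of $[0,s]$ with integer
points. The unit intervals of $[0,s]$ are the \emph{slots}.
\item A rule that puts the inputs into distinct slots, from left to right. The
slot of $x_r$ is a Borel function of $x_1,\ldots,x_{r-1}$.
\item A Borel choice of a level $u(x)\in\{1,\ldots,N\}$.
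\end{enumerate}
For each interval of $P_{u(x)}$, add up the inputs that it contains and square
the result. The sum of these squares is the \emph{value} of the selector at $x$.

Let $\mathsf S$ and $\mathsf S'$ be selectors with parameters $(s,N)$ and
$(s',N')$. Their \emph{concatenation} $\mathsf S*\mathsf S'$ is formed by laying
out one copy of $\mathsf S$, followed by $N$ copies of $\mathsf S'$. Its levels
are the pairs $(u,u')$ in lexicographic order. The partition of level $(u,u')$
contains the endpoints of all the copies and equals $P_u$ on the copy of
$\mathsf S$. On the $w$-th copy of $\mathsf S'$, it equals $P'_{N'}$ if $w<u$,
it equals $P'_{u'}$ if $w=u$, and it has no interior point if $w>u$. These
partitions are nested.

Given inputs $(x,x')$, we place $x$ by the rule of $\mathsf S$. We then place
$x'$ in copy number $u(x)$ by the rule of $\mathsf S'$, and we choose the level
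$(u(x),u'(x'))$. The concatenation has $s+Ns'$ slots and $NN'$ levels, and its
value is the sum of the two values.

For $x\in\R^{2^k}$, let $V_k(x)$ be the maximum of
$\sum_D(\sum_{r\in D}x_r)^2$ over all partitions of $\{1,\ldots,2^k\}$ into
dyadic blocks $D$.

\begin{lemma}\label{lem:selector}
For each $k\ge0$, there is a selector $\mathsf S_k$ with value $V_k$ and with at
most $2^{2^k}$ slots and at most $2^{2^k}$ levels.
\end{lemma}

\begin{proof}
Let $\mathsf S_0$ have one input, one slot, and one level. To obtain
$\mathsf S_{k+1}$, form $\mathsf S_k*\mathsf S_k$ and add a new lowest level
whose partition has no interior point. Choose this level whenever
$(\sum_rx_r)^2$ exceeds the value of $\mathsf S_k*\mathsf S_k$. The resulting
value is $V_{k+1}$. The parameters satisfy $N_{k+1}=N_k^2+1$ and
$s_{k+1}=s_k(N_k+1)$. Induction gives $N_k+1\le2^{2^k}$ and $s_k\le2^{2^k}$.
\end{proof}

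\begin{lemma}\label{lem:gain}
The following holds for all sufficiently large $k$. Let
$m_1,\ldots,m_Q>0$, and let $x^{(q)}\in\R^{2^k}$ have independent
$N(0,m_q2^{-k})$ coordinates. Then
\[
  \Pp\Bigl(\sum_qV_k(x^{(q)})\ge\frac{\log k}4\sum_qm_q\Bigr)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Fix $q$. For a dyadic block $D$ with at least two elements, let $\xi_D$ be the
difference of the sums of $x^{(q)}$ over the two halves of $D$, divided by
$(m_q2^{-k}\#D)^{1/2}$. The variables $\xi_D$ are independent and standard
normal. Take the maximal blocks with $\xi_D^2\ge\log k$, and cut each of them
into its two halves. Since $\alpha^2+\beta^2\ge(\alpha-\beta)^2/2$, we obtain
\[
  V_k(x^{(q)})\ge\tfrac12\,m_q\,U_q\log k,
\]
where $U_q$ is the proportion of indices covered by these blocks. Each index
lies in $k$ of the blocks $D$. Hence $\E(1-U_q)=(1-p_k)^k$, where
$p_k=\Pp(\xi_D^2\ge\log k)\ge c(k\log k)^{-1/2}$. For large $k$, this
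expectation is at most $1/4$. By Markov's inequality,
$\sum_qm_q(1-U_q)\le\frac12\sum_qm_q$ with probability at least $1/2$.
\end{proof}

\subsubsection{The It\^o integral}

\begin{proof}[Proof of Theorem~\ref{thm:dini}(b)]
For $g\ge1$, let $J_g:=[1-2^{1-g},1-2^{-g}]$. We describe the construction on
$J_g$. Choose $k$ as in Lemma~\ref{lem:gain} with $\log k\ge g2^{g+3}$, and put
\[
  \Lambda:=2^{2^k},\qquad\eta_q:=2^{-g-1}(2\Lambda)^{-q}.
\]
Since \eqref{eq:dini} fails, $\sum_q\omega(\eta_q)=\infty$. We can therefore
choose $Q$ and $m_1,\ldots,m_Q$ with
\[
  0<m_q\le\omega(\eta_q),\qquad\sum_{q=1}^Qm_q=2^{-g-1}.
\]
Form the selector $(\cdots(\mathsf S_k*\mathsf S_k)*\cdots)*\mathsf S_k$ with
$Q$ factors. It consists of $Q$ consecutive \emph{sections}. The $q$-th section
receives the $q$-th group of $2^k$ inputs and has at most $\Lambda^q$ slots.

Divide $J_g$ into $Q$ intervals, the $q$-th of length at least
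$m_q+2^{-g-1-q}$. Identify this interval with the $q$-th section, and divide it
equally among the slots of that section. Each of these slots has length at least
$\eta_q$.

We define $\sigma$ and the inputs inductively. Suppose that the rule of the
selector assigns the next input, belonging to the $q$-th group, to the slot $L$.
We set $\sigma^2:=m_q2^{-k}/|L|$ on $L$, with $\sigma\ge0$, and take
$\int_L\sigma\,dB$ as that input. On slots that are not used, we set
$\sigma:=0$. Each slot is determined by the earlier inputs and lies to the right
of their slots. Thus $\sigma$ is predictable. By the strong Markov property, all
inputs, for all $g$, are independent, and those of the $q$-th group on $J_g$ have
law $N(0,m_q2^{-k})$. Put $M:=\int\sigma\,dB$, so that
$\langle M\rangle_1=1/2$.

We check the modulus. The $q$-th section has mass $m_q$, and
$\sigma^2\le m_q/\eta_q$ on it. By concavity, its contribution to the mass of an
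interval $I$ is at most
\[
  \omega(\eta_q)\min\{1,|I|/\eta_q\}\le\omega(|I|).
\]
The sections contained in $I$ have total mass at most $|I|$, because each is at
least as long as its mass. At most two other sections overlap $I$. Hence
\[
  A(I)\le2\omega(|I|)+|I|\le\bigl(2+1/\omega(1)\bigr)\,\omega(|I|).
\]

The sequence $\pi$ is built in stages. In stage $g$, we run through the nested
partitions of $J_g$ given by the selector. To each of them we add the points $0$
and $1$, all points used in earlier stages, and the points of $\mathbb T_g$ to
the left of $J_g$. None of the added points lies in the interior of $J_g$. The
sequence is deterministic and refining, and its mesh in stage $g$ is at most
$2^{1-g}$.

One of the quadratic sums of $M$ in stage $g$ is at least the value of the
selector, which is $\sum_qV_k(x^{(q)})$. By Lemma~\ref{lem:gain}, this value is
at least $2^{-g-3}\log k\ge g$ with probability at least $1/2$. These events are
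independent for different $g$, so infinitely many of them occur almost surely.
Multiplying $\sigma$ by a small constant completes the proof.
\end{proof}

\subsection{Uniform and dyadic grids}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
(a) We may again assume \eqref{eq:standing}. Put $a_n:=\omega(\mesh(\pi_n))$. By
\eqref{eq:exp1} with $u=2\log n$ and Borel--Cantelli, almost surely
$\sum_{I\in\pi_n}\rho(I)\le C$ for all large $n$. Each entry of the martingale
$\mathcal E_{\pi_n}$ then has bracket at most $Ca_n$. Apply \eqref{eq:mart} with
$\lambda=\varepsilon/a_n$ and $u=2\log n$. Almost surely, for all large $n$,
\[
  \sup_t|\mathcal E_{\pi_n}(t)|\le C(\varepsilon+\varepsilon^{-1}a_n\log n).
\]
Since $\varepsilon>0$ is arbitrary, this proves (a). It also proves the
sufficiency of the conditions in (b) and (c).

\medskip\noindent
\emph{The time change.}
Both counterexamples have the form $M_t=B_{A_t}$, where $A$ is constructed in
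generations. In generation $g\ge1$, we choose a large power of two $Q_g$ and cut
the time interval $[0,1]$ of $B$ into $2Q_g$ \emph{pieces} of length
$a_g:=1/(2Q_g)$. We group them into $Q_g$ consecutive pairs. To each piece we
assign a \emph{slot}, which is a dyadic interval of a common length $\eta_g$. In
generation $0$, both the piece and its slot are $[0,1]$, and $a_0=\eta_0=1$.

We take $Q_g\ge1/a_{g-1}$, so that each piece of generation $g-1$ contains
$a_{g-1}Q_g$ pairs. We divide its slot into as many equal \emph{windows} and
assign them to these pairs in order. The windows are dyadic intervals of length
$1/D_g$, where $D_g:=a_{g-1}Q_g/\eta_{g-1}$. The two slots of a pair will lie in
its window, in order and without overlap. Their positions will depend only on the
path of $B$ up to the beginning of the pair.

Let $A^g_t$ be $a_g$ times the number of slots of generation $g$ whose left
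endpoint is smaller than $t$. The event $\{A_t^g\le ja_g\}$ is determined by the
position of slot $j+1$. Hence $A^g_t$ is a stopping time for the usual filtration
of $B$, and so is the decreasing limit $A_t:=\lim_gA^g_t$. The function $A$ is
continuous and nondecreasing. It increases by $a_g$ over each slot of generation
$g$ and is constant between these slots. Thus $M_t:=B_{A_t}$ is a continuous
martingale in the time-changed filtration, with bracket $A$ and $A_1=1$. Its
increment over a slot is the increment of $B$ over the corresponding piece.

Suppose that, for some constant $K$,
\begin{equation}\label{eq:frostman}
  a_g\le K\omega(\eta_g)\qquad\text{for all }g.
\end{equation}
An interval $I$ with $\eta_g\le|I|\le\eta_{g-1}$ overlaps at most $D_g|I|+2$
windows of generation $g$, each of mass $2a_g$. By concavity,
\[
  A(I)\le\frac{a_{g-1}}{\eta_{g-1}}|I|+4a_g\le5K\omega(|I|),
\]
so $M\in\mathcal S(\omega)$.

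Let $x_q,y_q$ be the increments of $B$ over the $q$-th pair of generation $g$.
We will find a grid, with a random index tending to infinity with $g$, that has
three properties. It contains the endpoints of all windows. It has no point in
the interior of any slot. It separates the two slots of pair $q$ exactly when
$x_qy_q\le0$. The terminal quadratic sum of $M$ along this grid is
\[
  \sum_{q=1}^{Q_g}\bigl(x_q^2+y_q^2+2(x_qy_q)_+\bigr).
\]
This variable has mean $1+1/\pi$ and variance $O(1/Q_g)$. Since the numbers
$Q_g$ grow at least geometrically, it converges to $1+1/\pi$ almost surely. It
remains to place the slots and to verify \eqref{eq:frostman}. We write $Q=Q_g$
and $D=D_g$. Once the earlier generations are fixed, $D$ is a fixed multiple of
$Q$.

\medskip\noindent
\emph{Uniform grids.}
Rescale the $q$-th window to $[0,1]$, put $\theta:=8^{-Q}/32$, and take the slots
\[
  [8^{-q},\,8^{-q}+\theta]\qquad\text{and}\qquad
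  [8^{-q}+8\theta,\,8^{-q}+9\theta].
\]
Thus $\eta_g=\theta/D$. Put $e_q:=0$ if $x_qy_q>0$ and $e_q:=6$ otherwise, and
let
\[
  m:=8^Q+\sum_{q=1}^Qe_q8^{q-1}.
\]
In each rescaled window, the grid $\mathbb U_{Dm}$ consists of the multiples of
$1/m$. The fractional part of $m8^{-q}$ lies in $[e_q/8,(e_q+1)/8)$, and
$1/32\le m\theta<1/16$. Multiply the slots by $m$ and subtract
$\lfloor m8^{-q}\rfloor$. If $e_q=0$, both then lie in $[0,11/16]$. If $e_q=6$,
the first lies in $[3/4,15/16]$ and the second in $[1,23/16]$. The grid
$\mathbb U_{Dm}$ therefore has the three properties.

For large $Q$, we have $\log(1/\eta_g)\le3Q$. If the condition in (b) fails,
there are $\varepsilon>0$ and arbitrarily small $\delta$ with
$\omega(\delta)\ge\varepsilon/\log(1/\delta)$. Take such a $\delta$, and choose
the power of two $Q$ with $3Q\le\log(1/\delta)<6Q$. Then $\eta_g\ge\delta$ and
$\omega(\eta_g)\ge\varepsilon a_g/3$, which gives \eqref{eq:frostman}.

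\medskip\noindent
\emph{Dyadic grids.}
Write $D=2^\ell$ and put $\eta_g:=2^{-\ell-2^Q}$. We start from the $2^Q$
candidate levels $\ell+1,\ldots,\ell+2^Q$ and halve this list once for each
pair. At the $q$-th pair, let $w$ be the smallest level in the upper half of the
current list. Let $z$ be the left endpoint of the window plus $2^{-w}$, and take
the slots $[z-\eta_g,z]$ and $[z,z+\eta_g]$.

No candidate grid has a point in the interior of either slot. The grids of level
at least $w$ separate the two slots, and the grids of lower level do not. After
observing the pair, we keep the lower half of the list if $x_qy_q>0$ and the
upper half otherwise. A single level remains after $Q$ pairs, and its grid has
the three properties.

For large $Q$, we have $\log\log(1/\eta_g)\le Q$. If the condition in (c) fails,
there are $\varepsilon>0$ and arbitrarily small $\delta$ with
$\omega(\delta)\ge\varepsilon/\log\log(1/\delta)$. Take such a $\delta$, and
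choose the power of two $Q$ with $Q\le\log\log(1/\delta)<2Q$. Then
$\eta_g\ge\delta$ and $\omega(\eta_g)\ge\varepsilon a_g$, which again gives
\eqref{eq:frostman}.
\end{proof}

\begin{remark}
The time change for the uniform grids is deterministic, so that counterexample
is Gaussian. For the dyadic grids, and in Theorem~\ref{thm:dini}(b), the bracket
has to depend on the path. If the time change were independent of the Brownian
motion, conditioning on it would reduce the question to L\'evy's theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKLP}
A.~L. Allan, A.~P. Kwossek, C.~Liu, and D.~J. Pr\"omel,
\emph{Pathwise convergence of the Euler scheme for rough and stochastic
differential equations}, arXiv:2309.16489.

\bibitem{BY}
M.~T. Barlow and M.~Yor,
\emph{Semi-martingale inequalities via the Garsia--Rodemich--Rumsey lemma, and
applications to local times}, J. Funct. Anal., 49 (1982), pp.~198--229.

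\bibitem{Cont}
R.~Cont, \emph{$p$-roughness of paths and invariance of $p$-th variation},
arXiv:2609.18855.

\bibitem{ContDas}
R.~Cont and P.~Das, \emph{Quadratic variation and quadratic roughness},
Bernoulli, 29 (2023), pp.~496--522.

\bibitem{DKP}
P.~Das, A.~P. Kwossek, and D.~J. Pr\"omel,
\emph{A rough path approach to pathwise stochastic integration \`a la
F\"ollmer}, arXiv:2507.17363.

\bibitem{DS}
P.~Das and A.~Schied,
\emph{Quadratic and $p$-th variation of random signed Takagi--Landsberg
bridges}, arXiv:2609.21688.

\bibitem{DOS}
M.~Davis, J.~Ob{\l}\'oj, and P.~Siorpaes,
\emph{Pathwise stochastic calculus with local times},
Ann. Inst. Henri Poincar\'e Probab. Stat., 54 (2018), pp.~1--21.

\bibitem{Dudley}
R.~M. Dudley, \emph{Sample functions of the Gaussian process},
Ann. Probab., 1 (1973), pp.~66--103.

\bibitem{Vega}
W.~Fern\'andez de la Vega,
\emph{On almost sure convergence of quadratic Brownian variation},
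Ann. Probab., 2 (1974), pp.~551--552.

\bibitem{Follmer}
H.~F\"ollmer, \emph{Calcul d'It\^o sans probabilit\'es}, in S\'eminaire de
Probabilit\'es XV, Lecture Notes in Math. 850, Springer, 1981, pp.~143--150.

\bibitem{FV}
P.~K. Friz and N.~B. Victoir,
\emph{Multidimensional Stochastic Processes as Rough Paths},
Cambridge University Press, 2010.

\bibitem{FZ}
P.~K. Friz and H.~Zhang,
\emph{Differential equations driven by rough paths with jumps},
J. Differential Equations, 264 (2018), pp.~6226--6301.

\bibitem{Levy}
P.~L\'evy, \emph{Le mouvement brownien plan},
Amer. J. Math., 62 (1940), pp.~487--550.

\bibitem{Littlestone}
N.~Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new
linear-threshold algorithm}, Machine Learning, 2 (1988), pp.~285--318.

\bibitem{Monroe}
I.~Monroe, \emph{Almost sure convergence of the quadratic variation of
martingales: a counterexample}, Ann. Probab., 4 (1976), pp.~133--138.

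\bibitem{Taylor}
S.~J. Taylor, \emph{Exact asymptotic estimates of Brownian path variation},
Duke Math. J., 39 (1972), pp.~219--241.

\bibitem{WZ}
E.~Wong and M.~Zakai, \emph{The oscillation of stochastic integrals},
Z. Wahrscheinlichkeitstheorie verw. Gebiete, 4 (1965), pp.~103--112.

\end{thebibliography}

\end{document}
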